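# Optimal χ-binding exponents for powers of graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

For every $r\ge 2$, we determine the exponent of the optimal $\chi$-binding function for $r$th powers of arbitrary graphs. It is $2$ for even $r$, as was known, and we prove that it is $3$ for every odd $r$. For cubes, the trivial cubic upper bound is sharp up to a constant factor. For $r=2s+1$ and any fixed lower bound greater than $3r$ on the odd girth, the optimal function has order $t^3/\log t$, although it has order $t^2$ for bipartite graphs. For graphs of girth at least $r$, the exponent is exactly $2+1/s$.

**Keywords:** graph powers, chromatic number, clique number, χ-boundedness, generalized quadrangle.

## 1 Introduction

The *chromatic number* $\chi(G)$ is the least number of independent sets that cover a graph $G$, and the *clique number* $\omega(G)$ is the largest size of a set of pairwise adjacent vertices. A function $f$ is a *$\chi$-binding function* for a class if $\chi\le f(\omega)$ for all its members. Once a class has such a function, the next problem is to find the smallest one. We refer to Scott and Seymour [11] for background.

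We study this problem for graph powers (Definition 2.1), whose colorings are surveyed by Cranston [4]. For $r\ge2$, let
$$F_r(t)=\sup\{\chi(G^r): G\text{ is a graph and }\omega(G^r)\le t\}.$$
Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [9, Theorem 12] observed that $F_r$ is bounded by a polynomial. The best lower bound known to them came from the graphs of large girth constructed by Alon and Mohar [2]. Sadhukhan and Sahoo [10] recently showed that the optimal $\chi$-binding function for $r$th powers of *bipartite* graphs has order $t^2$ for every $r\geq 2$, answering a question of Chakraborty, Chandran, Jacob and Pillai [3].

The upper bound is elementary. A ball of radius $\lfloor r/2\rfloor$ in $G$ is a clique in $G^r$. A path of length $r$ splits into two paths of at most that length when $r$ is even, and into three when $r$ is odd. Hence $F_r(t)\le t^2$ for even $r$ and $F_r(t)\le t^3$ for odd $r$. The result of [10] therefore settles even powers. For $r=2s+1$, the graphs of Alon and Mohar give only $F_r(t)=\Omega(t^{2+1/s}/\log t)$. This leaves a polynomial gap for every odd $r\ge5$, and the lower exponent tends to $2$ as $r$ grows.

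Our main result shows that the upper exponent is the correct one.

**Theorem 1.1.** *We have $F_3(t)=\Theta(t^3)$. For every fixed odd $r\ge5$,*
$$\Omega_r\!\left(\frac{t^3}{\log t}\right)\le F_r(t)\le t^3 .$$
*Consequently, for every $r\ge2$,*
$$\lim_{t\to\infty}\frac{\log F_r(t)}{\log t}=\begin{cases}2&\text{if $r$ is even,}\\ 3&\text{if $r$ is odd.}\end{cases}$$

Odd powers of bipartite graphs thus behave very differently from odd powers in general. Our second result determines how the exponent responds to forbidding short cycles. Define $F^{\mathrm{odd}}_{r,g}(t)$ and $F^{\mathrm{girth}}_{r,g}(t)$ like $F_r(t)$, but with $G$ required to have odd girth at least $g$ and girth at least $g$, respectively.

**Theorem 1.2.** *Fix $r=2s+1\ge3$ and an integer $g$.*

1. *If $g>3r$, then $F^{\mathrm{odd}}_{r,g}(t)=\Theta(t^3/\log t)$.*
2. *If $g\ge r$, then $\Omega(t^{2+1/s}/\log t)\le F^{\mathrm{girth}}_{r,g}(t)\le 4t^{2+1/s}$.*

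So no fixed bound on the odd girth can replace bipartiteness in [10]. Moreover, the Alon–Mohar graphs, which supply the lower bound in part 2, have the optimal exponent among graphs of large girth.

**Remark 1.3.** For odd $r\ge5$, a factor $\log t$ remains between the two bounds of Theorem 1.1, and the same is true in Theorem 1.2(2). We do not close these gaps. As in [3, 10], $\chi$-binding functions refer to the powers themselves and not to their induced subgraphs.

## 2 Preliminaries

Graphs are finite and simple unless stated otherwise, and logarithms are natural. We write $\alpha(G)$ for the independence number, $\Delta(G)$ for the maximum degree, and $B_G(v,j)$ for the set of vertices at distance at most $j$ from $v$. The *odd girth* is the length of a shortest odd cycle, and is infinite for bipartite graphs. A walk is *non-backtracking* if no two consecutive steps use the same edge.

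**Definition 2.1 (Graph power).** The graph $G^r$ has vertex set $V(G)$. Its edges are the pairs of distinct vertices at distance at most $r$ in $G$.

We use the following two theorems.

**Theorem 2.2 (Alon, Krivelevich and Sudakov [1]).** *There is an absolute constant $C$ with the following property. If $\Delta(H)\le D$, $2\le f\le D^2$, and every neighborhood in $H$ spans at most $D^2/f$ edges, then $\chi(H)\le CD/\log f$.*

**Theorem 2.3 (Alon and Mohar [2]).** *For all $r$ and $g$ there is $b>0$ such that, for all sufficiently large $d$, some graph $G$ of girth at least $g$ and maximum degree at most $d$ has $\chi(G^r)\ge b\,d^r/\log d$.*

We next describe the geometry used for cubes.

**Definition 2.4 (The symplectic quadrangle).** Let $q=2^{2k+1}$ with $k\ge1$, and equip $\mathbb F_q^4$ with a nondegenerate alternating form. *Points*, *lines* and *planes* are subspaces of dimension $1$, $2$ and $3$. Let $\mathcal P$ be the set of points, and write $x\perp y$ when $x$ and $y$ are orthogonal. A line $U$ is *isotropic* if $U=U^\perp$. Otherwise $U$ and $U^\perp$ have no common point, and $U$ is *hyperbolic*.

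There are $q^3+q^2+q+1$ points, and every line contains $q+1$ of them. Every point is orthogonal to itself. Two distinct points are orthogonal exactly when they span an isotropic line.

**Theorem 2.5 (Tits [12]).** *For $q$ as above, there is a bijection $N$ from the points to the isotropic lines such that $y\in N(x)$ if and only if $x\in N(y)$. Moreover, every line, isotropic or not, contains at most two points $x$ with $x\in N(x)$.*

Write $x\sim y$ when $y\in N(x)$. A point with $x\sim x$ is *absolute*. A *link* is an unordered pair of distinct points $x\sim y$. A pair $\{x,y\}$ is *far* if $x\not\sim y$ and $x\not\perp y$.

**Lemma 2.6.** *The following statements hold.*

1. *Three distinct, pairwise orthogonal points lie on an isotropic line. No three distinct points are pairwise linked.*
2. *If $y\notin N(x)$, then exactly one point of $N(x)$ is orthogonal to $y$. Denote it by $a(x,y)$.*
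3. *If $\{x,y\}$ is far, then $x,\ a(x,y),\ a(y,x),\ y$ is the only walk of length at most three from $x$ to $y$ in the relation $\sim$. Its four points are distinct.*
4. *If $U$ is a hyperbolic line, then at most four points $x\in U$ have $N(x)\cap U^\perp\ne\emptyset$.*

*Proof.* (1) Pairwise orthogonal points span a totally isotropic subspace, which has dimension at most two. Suppose $u,v,w$ are distinct and pairwise linked. Then $v,w\in N(u)$, so $v\perp w$, and similarly for the other two pairs. The three points therefore lie on one isotropic line. That line equals both $N(u)$ and $N(v)$, contradicting injectivity.

(2) The plane $y^\perp$ contains $N(x)$ only if $y\in N(x)^\perp=N(x)$. Hence it meets $N(x)$ in exactly one point.

(3) Let $a=a(x,y)$. Then $a\ne y$, and the line through $a$ and $y$ is $N(b)$ for some $b$. This gives a walk $x,a,b,y$. In any walk $x,a',b',y$, the points $a'$ and $y$ lie in $N(b')$. So $a'\perp y$ and $a'=a(x,y)$. Symmetrically, $b'=a(y,x)$. A walk of length at most two would give $x\sim y$ or $x\perp y$. A repeated point in $x,a,b,y$ would produce such a walk.

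(4) Let $x\in U$ and $a\in N(x)\cap U^\perp$. The points $x,a$ are distinct and orthogonal, so they span a line $N(w)$. Now $x\sim a$, $w\sim x$ and $w\sim a$, and (1) forces $w\in\{x,a\}$. Thus $x$ or $a$ is absolute. Each of $U$ and $U^\perp$ has at most two absolute points. Each $a$ accounts for at most one $x$, since the distinct lines $N(a)$ and $U$ share at most one point. ∎

The *route* of a far pair is the set of three links in the walk of Lemma 2.6(3). It consists of a *middle link* and two *end links*.

## 3 Upper bounds for powers of graphs

Throughout this section, $s=\lfloor r/2\rfloor\ge1$ and $G$ is a graph with $\omega(G^r)\le t$. The first lemma is the standard bound from the introduction.

**Lemma 3.1.** *For every vertex $v$,*
$$|B_G(v,s)|\le t,\qquad |B_G(v,2s)|\le t^2,\qquad |B_G(v,2s+1)|\le t^3.$$
*Hence $\chi(G^r)\le t^2$ for even $r$, and $\chi(G^r)\le t^3$ for odd $r$.*

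*Proof.* The first ball is a clique in $G^r$. The second is the union of the balls of radius $s$ centered in the first. The third is the union of the balls of radius $1\le s$ centered in the second. Greedy coloring gives the last assertion. ∎

**Lemma 3.2.** *If $r$ is odd, $t\ge4$, and $G$ has odd girth greater than $3r$, then $\chi(G^r)\le Ct^3/\log(t/2)$.*

*Proof.* Call an edge of $G^r$ *short* if its ends are at distance at most $2s$ in $G$. Every vertex is incident with at most $t^2$ short edges and at most $t^3$ edges in total.

A triangle of $G^r$ with no short edge would give a closed walk of odd length $3r$ in $G$, and hence an odd cycle of length at most $3r$. So every triangle has a short edge. At most $t^5$ triangles through $v$ have a short edge incident with $v$, and at most $t^5$ have a short edge opposite $v$. Apply Theorem 2.2 with $D=t^3$ and $f=t/2$. ∎

The next bound concerns degeneracy rather than maximum degree. No regularity of $G$ is assumed.

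**Lemma 3.3.** *If $r=2s+1$ and $G$ has girth at least $r$, then $\chi(G^r)\le4t^{2+1/s}$.*

*Proof.* Since the girth exceeds $2s$, distinct non-backtracking walks of length $s$ from a vertex have distinct ends. There are therefore at most $t$ of them. Splitting a walk into $r$ segments shows that at most $t^r$ non-backtracking walks of length $rs$ start at any vertex.

Suppose $G^r[S]$ has minimum degree $\delta>2t^2$. Take $v\in S$ and an edge $vu$ of $G$. By Lemma 3.1, at least $\delta-2t^2$ neighbors of $v$ in $G^r[S]$ lie outside $B_G(v,2s)\cup B_G(u,2s)$. Each of them is at distance exactly $r$ from $v$, and no shortest path to it starts with $vu$.

We can therefore concatenate $s$ paths of length $r$ between vertices of $S$, never starting a path with the last edge of the preceding one. There are at least $\delta-2t^2$ choices for the end of each path. This gives at least $(\delta-2t^2)^s$ non-backtracking walks of length $rs$ from one vertex. Hence $\delta\le2t^2+t^{r/s}$.

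Every induced subgraph of $G^r$ thus has a vertex of degree at most $2t^2+t^{2+1/s}$, and the lemma follows. ∎

## 4 Lower bound for cubes

We construct graphs $\Gamma_q$ with $\omega(\Gamma_q^3)=O(q)$ and $\chi(\Gamma_q^3)=\Omega(q^3)$.

The idea of randomly editing a finite geometry, so as to destroy large cliques in a power while keeping its independent sets bounded, is taken from Sadhukhan and Sahoo [10]. They split the lines of a projective plane. Generalized polygons were earlier used to obtain dense powers by Delorme [5] and by Kang and Pirot [7].

The additional difficulty for cubes is that many shortest paths can share an edge, so their survival events are strongly dependent. Lemma 4.2 deals with this by finding many disjoint routes inside every large set of points.

Fix $q=2^{2k+1}$, and set
$$\rho=q^{-1/40},\qquad h=\lfloor q^{1/10}\rfloor .$$

*Construction.* Declare each link *deleted* with probability $\rho$, independently. The graph $\Gamma_q$ has vertex set $S\cup M$, where
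$$S=\{\sigma_x:x\in\mathcal P\},\qquad M=\{\mu_x:x\in\mathcal P\}.$$
Join $\sigma_x$ to $\mu_y$ whenever $x\sim y$, including the case $x=y$. Join $\mu_x$ to $\mu_y$ whenever $xy$ is a link that has not been deleted. There are no edges inside $S$.

**Lemma 4.1.** *Suppose all three links in the route of a far pair $\{x,y\}$ are deleted. Then neither $\sigma_x\sigma_y$ nor $\mu_x\mu_y$ is an edge of $\Gamma_q^3$.*

*Proof.* A path of length at most three between either pair projects onto the unique walk $x,a,b,y$ of Lemma 2.6(3). The set $S$ is independent. So a path from $\sigma_x$ to $\sigma_y$ must use $\mu_a\mu_b$. A path from $\mu_x$ to $\mu_y$ has an internal vertex in $M$, so it must use $\mu_x\mu_a$ or $\mu_b\mu_y$. All these edges are absent. ∎

**Lemma 4.2.** *For sufficiently large $q$, every set $K\subseteq\mathcal P$ with $|K|\ge3(q+1)$ has a subset $Z$ of size at most $2h$ containing at least $h^2/80$ far pairs with pairwise disjoint routes.*

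*Proof.* It suffices to find $h^2/5$ far pairs within a set of at most $2h$ points such that each link lies in at most six of their routes. Each route then meets at most $15$ others, and we can greedily keep one sixteenth of them.

Call an isotropic line *rich* if it contains at least $q^{1/3}$ points of $K$.

*Case 1: there are at least three rich lines.* By Lemma 2.6(1), two of them are $N(u)$ and $N(v)$ with $u\ne v$ and $u\not\sim v$. Discard the point of $N(u)$ orthogonal to $v$, the point of $N(v)$ orthogonal to $u$, and the common point of the two lines if there is one. From the remaining points choose $X\subseteq K\cap N(u)$ and $Y\subseteq K\cap N(v)$, both of size $h$.

Let $x\in X$. A common point $c$ of $N(x)$ and $N(v)$ would give $x,v\in N(c)$, and hence $x\perp v$. Therefore
$$N(x)\cap N(v)=\emptyset. \tag{1}$$
In particular, $x$ is linked to no point of $Y$. Since $x\notin N(v)$, it is orthogonal to at most one point of $Y$. So there are at least $h(h-1)\ge h^2/5$ far pairs between $X$ and $Y$.

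If $a(x,y)=a(x,y')$ for distinct $y,y'\in Y$, then this point lies in $N(v)^\perp=N(v)$, contrary to (1). The same holds with $X$ and $Y$ exchanged. A far pair is therefore determined by one of its points together with the end link at that point. So every link is an end link of at most two routes.

Next, $a(x,y)\ne u$ because $y\not\perp u$. Thus $a(x,y)$ determines $x$, as the common point of the lines $N(a(x,y))$ and $N(u)$. Similarly, $a(y,x)$ determines $y$. Allowing for its two orientations, every link is the middle link of at most two routes. We take $Z=X\cup Y$.

*Case 2: there are at most two rich lines.* Remove their points from $K$. The remaining set $K'$ has at least $q+1$ points, and every isotropic line contains fewer than $q^{1/3}$ of them. Choose a subspace $U$ as follows.

- If some line contains at least $q^{1/3}$ points of $K'$, let $U$ be such a line. It is hyperbolic.
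- Otherwise, if some plane contains at least $q^{2/3}$ points of $K'$, let $U$ be such a plane.
- Otherwise, let $U=\mathbb F_q^4$.

In each case, a uniformly random point of $K'\cap U$ lies in any given proper subspace of $U$ with probability at most $q^{-1/3}$. Also, every isotropic line meets $U$ in a proper subspace of $U$.

Choose $z_1,\dots,z_h$ independently and uniformly from $K'\cap U$. For distinct indices $i,j,l$, consider the following events.

(a) $z_i=z_j$ or $z_i\sim z_j$. This has probability at most $2q^{-1/3}$.

(b) $z_i\ne z_j$, and $z_i,z_j,z_l$ lie on an isotropic line. This has probability at most $q^{-1/3}$.

(c) $N(z_i)$ contains a point of $U^\perp$. This is impossible when $U=\mathbb F_q^4$. When $U$ is a plane, $U^\perp$ is a point $u$ and the event says that $z_i\in N(u)$. When $U$ is a line, Lemma 2.6(4) applies. So the probability is at most $4q^{-1/3}$.

(d) Events (a) and (c) fail for $i,j$, but $z_l\perp a(z_i,z_j)$. Here $a(z_i,z_j)\notin U^\perp$, so its orthogonal plane meets $U$ in a proper subspace. The probability is at most $q^{-1/3}$.

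These probabilities sum to $O(h^3q^{-1/3})=o(1)$. Fix an outcome in which none of the events occurs, and let $Z=\{z_1,\dots,z_h\}$.

By (b) and Lemma 2.6(1), orthogonality defines a triangle-free graph on $Z$. By (a) and Mantel's theorem, $Z$ has at least $\binom h2-h^2/4\ge h^2/5$ far pairs.

By (d), for each $x\in Z$ the points $a(x,y)$ with $y\in Z\setminus\{x\}$ are distinct. So every link is an end link of at most two routes. If $ab$ is the middle link of a pair, then one point of the pair lies in $N(a)$ and the other in $N(b)$. By (b), this allows at most four pairs. Every link therefore lies in at most six routes. ∎

**Lemma 4.3.** *With probability tending to $1$ as $q\to\infty$, the following hold:*

1. $\alpha(\Gamma_q^3[S])\le242$;
2. $\omega(\Gamma_q^3[S])<3(q+1)$ *and* $\omega(\Gamma_q^3[M])<3(q+1)$.

*Proof.* We begin with (1). Let $I$ be a set of $243$ points such that $\{\sigma_x:x\in I\}$ is independent in $\Gamma_q^3$. Two points of $I$ on a line $N(a)$ would give two vertices with the common neighbor $\mu_a$. So every isotropic line contains at most one point of $I$, and no two points of $I$ are orthogonal.

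For distinct $x,y\in I$ there is a link $ab$ with $x\in N(a)$ and $y\in N(b)$. If $\{x,y\}$ is far, take its middle link. If $x\sim y$, take $a=y$ and $b=x$. This link must be deleted, as otherwise $\sigma_x\mu_a\mu_b\sigma_y$ is a path. Different pairs give different links, because $N(a)$ and $N(b)$ each contain only one point of $I$.

A fixed set $I$ therefore qualifies with probability at most $\rho^{243\cdot121}$. Since $|\mathcal P|\le2q^3$, the expected number of such sets is at most
$$\left(2q^{3-121/40}\right)^{243}=o(1).$$

We now prove (2). For each set $Z$ of at most $2h$ points that contains $h^2/80$ far pairs with disjoint routes, fix one such family of pairs. Each of its routes is entirely deleted with probability $\rho^3$, independently of the others. The probability that none is entirely deleted is at most
$$\exp(-\rho^3h^2/80).$$
There are $\exp(O(h\log q))$ choices of $Z$, while $\rho^3h\ge q^{1/40}/2$. By the union bound, with probability tending to $1$ every such $Z$ contains a far pair whose route is entirely deleted. By Lemmas 4.2 and 4.1, no set of $3(q+1)$ points then gives a clique in $S$ or in $M$. ∎

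**Theorem 4.4.** *For every sufficiently large $q=2^{2k+1}$, there is a graph $\Gamma_q$ with*
$$\Delta(\Gamma_q)\le2(q+1),\qquad \omega(\Gamma_q^3)\le6(q+1),\qquad \chi(\Gamma_q^3)\ge\frac{q^3}{242}.$$

*Proof.* Take an outcome satisfying Lemma 4.3. The degree bound is immediate from the construction. A clique splits into its parts in $S$ and $M$, which gives the second bound. Finally, $\chi(\Gamma_q^3)\ge|S|/\alpha(\Gamma_q^3[S])\geq q^3/242$. ∎

## 5 Lower bound for higher odd powers

Let $r=2s+1$. To approach $t^3$, paths of length $r$ must branch by a factor of order $t$ three times, while balls of radius $s$ have only $O(t)$ vertices. We place the three branchings at steps $1$, $s+1$ and $2s+1$, each inside a complete bipartite graph. A walk that turns back at such a step then stays in a set of bounded size $O(t)$.

We first build the graph that specifies how these complete bipartite graphs are connected. The argument is Erdős's deletion method [6]. Placing a random complete bipartite graph on each edge of a sparse hypergraph is a standard device in Ramsey theory; see, for example, [8].

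**Lemma 5.1.** *For every sufficiently large integer $q$ and every $g\ge4$, there is a bipartite graph $T$ of girth at least $g$, with parts $X\neq\emptyset$ and $Y$ and with edges labeled $0$ or $1$, such that:*

1. *every vertex of $X$ has degree between $1$ and $q$;*
2. *every vertex of $Y$ is incident with at most $q$ edges of each label;*
3. *every $I\subseteq X$ with $|I|\ge400\,q^{-2}(\log q)\,|X|$ contains vertices $v,v'$ with a common neighbor $y$ such that $vy$ and $v'y$ have different labels.*

*Proof.* Let $n$ be a large multiple of $8$, and put $p=100q^{-2}\log q$. We may assume that $pq\le1$ and $p<1/10$. Start with $|X|=n$ and $|Y|=n/8$. Each $y\in Y$ chooses $2q$ neighbors in $X$, independently and uniformly with repetition. Label its first $q$ edges $0$ and the others $1$.

Fix $I\subseteq X$ of size $\lceil pn\rceil$. A given $y$ has edges of both labels to $I$ with probability at least
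$$\bigl(1-(1-p)^q\bigr)^2\ge(pq/2)^2.$$
The probability that no $y$ does so is at most
$$\exp(-np^2q^2/32)\le q^{-3pn}.$$
There are at most $(e/p)^{\lceil pn\rceil}\le q^{2\lceil pn\rceil}$ choices of $I$. So, with probability tending to $1$ as $n\to\infty$, every such set receives edges of both labels from some $y$. In that case fewer than $n/8$ vertices of $X$ are isolated.

Each vertex of $X$ has expected degree $q/4$. Two applications of Markov's inequality show that, with probability at least $1/2$, at most $n/2$ vertices of $X$ have degree greater than $q$.

The expected number of cycles of length $2j$, counting double edges when $j=1$, is at most
$$n^j(n/8)^j(2q/n)^{2j}\le q^{2j}.$$
So, with probability tending to $1$, there are at most $n/8$ cycles of length less than $g$.

Fix an outcome with all these properties. Delete from $X$ the isolated vertices, the vertices of degree greater than $q$, and one vertex of each cycle of length less than $g$. At least $n/4$ vertices remain, so a set as in (3) has at least $pn$ vertices. All three assertions follow. ∎

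*Construction.* Given $T$ from Lemma 5.1, define a graph $G$ as follows.

- For each $v\in X$, take a set $S_v$ of $q$ vertices.
- For each edge $vy$ of $T$, take a path of length $s-1$, called a *connector*, with ends $p_{vy}$ and $m_{vy}$. When $s=1$, it is a single vertex.
- For each $v\in X$, add all edges between $S_v$ and the vertices $p_{vy}$. Call this complete bipartite graph $Q_v$.
- For each $y\in Y$, add all edges between the vertices $m_{vy}$ with $vy$ labeled $0$ and those with $vy$ labeled $1$. Call this complete bipartite graph $Q_y$.

We call the graphs $Q_v$ and $Q_y$ *blocks*. Each block has at most $2q$ vertices.

To analyze $G$, we use an auxiliary graph $G^*$ with edge lengths. For each block $Q$, remove its edges and add a *center* $c_Q$, joined to every vertex of $Q$ by an edge of length $1/2$. Connector edges keep length $1$.

Thus $G^*$ arises from $T$ by replacing every edge with a path of total length $s$ and attaching the sets $S_v$ as leaves. In particular, every cycle of $G^*$ has length at least the girth of $T$. Replacing each block edge $uu'$ by $u\,c_Q\,u'$ turns a walk in $G$ into a walk of the same length in $G^*$, which we call its *image*.

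**Lemma 5.2.** *Suppose $T$ has girth at least $g>4r+1$. Then:*

1. *$G$ has odd girth at least $g$;*
2. *$\chi(G^r)\ge q^3/(400\log q)$;*
3. *$\omega(G^r)\le6sq$.*

*Proof.* (1) The image of a cycle of length less than $g$ traverses a tree $\tau$ in $G^*$. Root $\tau$ at a vertex of $G$, and color the vertices of $G$ in $\tau$ with two colors, working away from the root. Alternate colors along connector edges. On reaching a center $c_Q$, color its children according to the bipartition of $Q$, consistently with the color of its parent. Every edge of the original cycle receives two different colors, so the cycle is even.

(2) Let $S=\bigcup_{v\in X}S_v$. Each $S_v$ is a clique in $G^r$, since $v$ is not isolated in $T$. If $vy$ and $v'y$ have different labels, then every vertex of $S_v$ is joined to every vertex of $S_{v'}$ by a path of length
$$1+(s-1)+1+(s-1)+1=r.$$
Lemma 5.1(3) gives $\alpha(G^r[S])\le400q^{-2}(\log q)|X|$. As $|S|=q|X|$, the bound follows.

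(3) Let $K$ be a clique in $G^r$ with at least two vertices. For each pair in $K$, fix a shortest path in $G$, and let $\tau\subseteq G^*$ be the union of the images of these paths. Every vertex of $\tau$ is within distance $2r$ in $\tau$ of a fixed vertex of $K$. A cycle in $\tau$ would therefore yield one of length at most $4r+1$. Hence $\tau$ is a tree.

The set $K$ has diameter at most $2s+1$ in $\tau$. So there is a point $z$ of $\tau$, possibly inside an edge, within distance $s+\frac12$ of every vertex of $K$.

The *star* of a block consists of its vertices and the vertices of all connectors ending in it. A star has at most $2sq$ vertices. Note that consecutive centers on a path in $G^*$ are at distance $s$, and every vertex of $G$ is at distance at least $1/2$ from every center.

Suppose first that $z$ is not a center. A path of length at most $s+\frac12$ from $z$ to a vertex of $G$ then passes through at most one center. The point $z$ lies between two consecutive centers or on a pendant edge at one center. So $K$ is contained in at most two stars, and $|K|\le4sq$.

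Now suppose $z=c_Q$. Call $x\in K$ *deep* if it lies outside the star of $Q$. The path in $\tau$ from $z$ to a deep vertex $x$ passes through exactly one further center $c_{Q'}$. It has length exactly $s+\frac12$, and $x\in Q'$. Let $u(x)\in Q$ be the vertex following $z$ on this path. The vertex $u(x)$ determines $Q'$, and its distance from $x$ in $\tau$ is $s$.

Suppose $x,x'$ are deep, and $u(x),u(x')$ are distinct vertices on the same side of $Q$. The image of the chosen path from $x$ to $x'$ is a walk in $\tau$, so that path visits $u(x)$ and later $u(x')$. These two vertices are nonadjacent in $G$. The path therefore has length at least $s+2+s>r$, a contradiction.

Hence $u(x)$ takes at most two values, one on each side of $Q$, and the deep vertices lie in at most two blocks. Thus $|K|\le2sq+4q\le6sq$. ∎

**Remark 5.3.** The graph $G$ has a homomorphism to the cycle $C_r$, and in particular is $3$-colorable. Send every $S_v$ to $0$. Send the $i$th vertex of a connector, counted from $p_{vy}$, to $i$ or $-i$ modulo $r$ according to the label of $vy$.

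## 6 Proof of the main theorems

*Proof of Theorem 1.2.* The upper bounds are Lemmas 3.2 and 3.3. Put $g'=\max\{g,4r+2\}$.

For the lower bound in part 1, let $q=\lfloor t/(6s)\rfloor$ and apply Lemmas 5.1 and 5.2 with girth $g'$. For large $t$, the resulting graph has odd girth at least $g$, and
$$\omega(G^r)\le t,\qquad \chi(G^r)\ge\frac{q^3}{400\log q}=\Omega_r\!\left(\frac{t^3}{\log t}\right).$$

For the lower bound in part 2, let $d=\lfloor(t/4)^{1/s}\rfloor$, and take $G$ from Theorem 2.3 with girth at least $g'$. A clique of $G^r$, together with shortest paths between its vertices, lies in a ball of radius $2r$. That ball induces a tree. In a tree, a set of diameter at most $2s+1$ is covered by two balls of radius $s$. Therefore
$$\omega(G^r)\le2(1+d+\dots+d^s)\le4d^s\le t,$$
while $\chi(G^r)\ge b\,d^r/\log d=\Omega(t^{2+1/s}/\log t)$. ∎

*Proof of Theorem 1.1.* The upper bounds follow from Lemma 3.1.

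For $r=3$ and large $t$, let $q$ be the largest number of the form $2^{2k+1}$ with $6(q+1)\le t$. Then $6(4q+1)>t$, so $q\ge t/48$. Theorem 4.4 gives
$$F_3(t)\ge\frac{q^3}{242}=\Omega(t^3).$$

For odd $r\ge5$, Theorem 1.2(1) gives $F_r(t)\ge F^{\mathrm{odd}}_{r,3r+1}(t)=\Omega_r(t^3/\log t)$.

For even $r$, Sadhukhan and Sahoo [10, Theorem 1.1] provide bipartite graphs with $\omega(G^r)\le t$ and $\chi(G^r)=\Omega_r(t^2)$. Together with Lemma 3.1, these bounds give the stated limit for every $r\ge2$. ∎
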